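\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.7cm,right=2.7cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\iu}{{\rm i}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\supp}{supp}

\title[Nonlocal characterizations of magnetic Sobolev spaces]{A short proof of the nonlocal characterizations of magnetic Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Pinamonti, Squassina and Vecchi characterized the magnetic Sobolev space of a Lipschitz potential in two ways, by a functional of Bourgain--Brezis--Mironescu type and by a nonconvex threshold functional. We derive both theorems, with their limit formulas and with improved upper bounds, from three short lemmas on difference quotients. The proof needs no maximal function, no dyadic iteration, and no reduction of the nonlocal functionals to smooth functions. The $L^p$ versions and the convergence of the energy densities in $L^1$ are obtained as well.
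\end{abstract}

\maketitle

\section{Introduction}

The kinetic energy of a charged quantum particle in a magnetic field with potential $A:\R^N\to\R^N$ is
$$
\int_{\R^N}|\nabla_Au|^2\,dx,\qquad \nabla_Au:=\nabla u-\iu Au,
$$
where $u:\R^N\to\C$ is the wave function; see \cite{AHS,LL}. The magnetic Sobolev space $H^1_A(\R^N)$ consists of those $u\in L^2(\R^N)$ for which the distribution $\nabla_Au$ is square integrable. We assume throughout that $A$ is Lipschitz and write $L:=\|\nabla A\|_{L^\infty(\R^N)}$, so that $|A(x)-A(y)|\le L|x-y|$.

Nonlocal versions of this energy, which go back to Ichinose \cite{Ich}, compare $u(x)=\Psi_u(x,x)$ with
$$
\Psi_u(x,y):=e^{\iu(x-y)\cdot A\left(\frac{x+y}{2}\right)}u(y).
$$
On bounded domains, the formula of Bourgain, Brezis and Mironescu \cite{BBM} was extended to such energies in \cite{SV,PSV}. On the whole space, Nguyen, Pinamonti, Squassina and Vecchi \cite{NPSV} obtained two characterizations of $H^1_A(\R^N)$; see also the survey \cite{NPSV2}. The purpose of this note is to give a simpler proof of both.

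For the first one, let $\rho_n:(0,\infty)\to[0,\infty)$ be measurable functions with
\begin{equation}\label{moll}
\int_0^\infty\rho_n(t)t^{N-1}dt=1,\qquad \lim_{n\to\infty}\int_r^\infty\rho_n(t)t^{N-1}dt=0\quad\text{for each } r>0,
\end{equation}
and put
$$
E_n(u):=\iint_{\R^{2N}}\frac{|\Psi_u(x,y)-\Psi_u(x,x)|^2}{|x-y|^2}\rho_n(|x-y|)\,dx\,dy,
\qquad Q_N:=\frac12\int_{\Sp}\sigma_1^2\,d\sigma .
$$

\begin{theorem}\label{thm1}
Let $A$ be Lipschitz, let $\{\rho_n\}$ satisfy \eqref{moll}, and let $u\in L^2(\R^N)$. Then $u\in H^1_A(\R^N)$ exactly when $\sup_nE_n(u)<\infty$. In that case
$$
\lim_{n\to\infty}E_n(u)=2Q_N\int_{\R^N}|\nabla_Au|^2dx,\qquad
\sup_nE_n(u)\le 2|\Sp|\int_{\R^N}\big(|\nabla_Au|^2+L|u|^2\big)dx .
$$
\end{theorem}

The second characterization involves the nonconvex functional
$$
J_\delta(u):=\iint_{\{|\Psi_u(x,y)-\Psi_u(x,x)|>\delta\}}\frac{\delta^2}{|x-y|^{N+2}}\,dx\,dy,\qquad\delta>0,
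$$
which for $A=0$ is the one studied by Nguyen \cite{Ng} and by Bourgain and Nguyen \cite{BN}.

\begin{theorem}\label{thm2}
Let $A$ be Lipschitz and let $u\in L^2(\R^N)$. Then $u\in H^1_A(\R^N)$ exactly when $\sup_{0<\delta<1}J_\delta(u)<\infty$. In that case
\begin{equation}\label{main2}
\lim_{\delta\searrow0}J_\delta(u)=Q_N\int_{\R^N}|\nabla_Au|^2dx,\qquad
\sup_{\delta>0}J_\delta(u)\le4|\Sp|\int_{\R^N}\big(|\nabla_Au|^2+L|u|^2\big)dx .
\end{equation}
\end{theorem}

\begin{remark}\rm
These statements contain \cite[Theorems 1.1 and 1.2]{NPSV}. The upper bounds there have the larger coefficients $2+L^2$ and $1+L^2$ in place of $L$, and an unspecified constant $C_N$ in place of $4|\Sp|$.
\end{remark}

Let us compare the proof with the earlier ones. In \cite{NPSV} the bound for $J_\delta$ comes from the maximal theorem. The limit is computed for smooth compactly supported functions and then extended by density, with a perturbation of the threshold. The anisotropic version in \cite{NS} builds on the same steps. For $A=0$, maximal functions or covering arguments play the same role in \cite{Ng,BrN,BSVY} and in the abstract setting of \cite{DM}. We integrate in the space variables first. This writes $J_\delta$ as an integral over levels $\lambda$ in which each level involves the difference quotient at the \emph{single} scale $\delta/\lambda$; see \eqref{Jpolar}. No supremum over scales occurs, and Jensen's inequality gives a majorant that yields the bound and the limit together, for every $u\in H^1_A(\R^N)$. The convex function that we use, $(2s-\lambda)_+$, encodes the classical cut at height $\lambda/2$ from the proof of the maximal theorem \cite[Chapter I]{St}.

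For the converse implications, \cite{NPSV} uses a mollification with an error estimate for the phase, a lower bound with varying exponents $2+\eps$, and a truncation of $u$. We deduce both converses from one criterion, a variant of the classical duality argument for difference quotients (see \cite[Proposition 9.3]{Br}; duality is also used in \cite{BBM}). For $J_\delta$ the criterion is checked by integrating in $\delta$. This idea is Nguyen's \cite{Ng}, who used the weight $\eps\delta^{\eps-1}$; the weight $1/\delta$ keeps the exponent equal to $2$. For $A=0$ it is even enough that $\liminf_{\delta\searrow0}J_\delta(u)$ be finite \cite{BN}. An elementary proof of this stronger fact by dyadic iteration was recently given by Dai, Yang, Yuan and Zhao \cite{DYYZ}, following Frank \cite{Fr}; see \cite{GP,Pi} for related dyadic arguments. Theorem~\ref{thm2} does not require it, and we neither use nor reprove it.

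Theorem~\ref{thm1} is proved in Section~\ref{s2} and Theorem~\ref{thm2} in Section~\ref{s3}, using only textbook facts on integration and weak derivatives. Each section ends with the changes needed for $1<p<\infty$. Section~\ref{s4} records the convergence in $L^1$ that the proofs also give.

\section{Proof of Theorem~\ref{thm1} and its extension to $L^p$}\label{s2}

Let $X:=\R^N\times\Sp$ carry the measure $d\mu:=dx\,d\sigma$, and let $\|\cdot\|$ be the norm of $L^2(X,\mu)$. We work with Borel representatives. For $(x,\sigma)\in X$, $t>0$ and $s\in[0,1]$ we abbreviate
$$
a:=A(x+t\sigma/2),\qquad x_s:=x+st\sigma,
$$
and we define the following functions on $X$:
$$
\Delta_tu:=e^{-\iu t\sigma\cdot a}u(x+t\sigma)-u(x),\qquad D_tu:=\frac{\Delta_tu}{t},\qquad D_0u:=\sigma\cdot\nabla_Au(x).
$$
Thus $\Delta_tu=\Psi_u(x,x+t\sigma)-\Psi_u(x,x)$. By the symmetries of the sphere,
\begin{equation}\label{sphere}
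\int_{\Sp}\sigma_j\,(\sigma\cdot z)\,d\sigma=2Q_Nz_j,\qquad \int_{\Sp}|\sigma\cdot z|^2\,d\sigma=2Q_N|z|^2\qquad(z\in\C^N).
\end{equation}
For $f\in L^2(\R^N)$ and $s\in[0,1]$, continuity of translations and dominated convergence give
\begin{equation}\label{cont}
\big\|e^{-\iu st\sigma\cdot a}f(x_s)-f(x)\big\|\le\|f(x_s)-f(x)\|+\big\|(e^{-\iu st\sigma\cdot a}-1)f(x)\big\|\to0\quad\text{as }t\searrow0 .
\end{equation}

The first lemma contains all that we need to know about functions in $H^1_A(\R^N)$.

\begin{lemma}[Difference quotients]\label{lemA}
Let $u\in H^1_A(\R^N)$ and $G:=|\nabla_Au|+\sqrt L\,|u|$. Then $D_tu\to D_0u$ in $L^2(X)$ as $t\searrow0$. Moreover, for every $t>0$ and every convex nondecreasing $\Phi:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{jensen}
\int_X\Phi(|D_tu|)\,d\mu\le|\Sp|\int_{\R^N}\Phi(G)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The fundamental theorem of calculus for $s\mapsto e^{-\iu st\sigma\cdot a}u(x_s)$ gives, a.e.\ on $X$,
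\begin{equation}\label{ftc}
D_tu=\int_0^1e^{-\iu st\sigma\cdot a}\,\sigma\cdot\Big[\nabla_Au(x_s)+\iu\big(A(x_s)-a\big)u(x_s)\Big]ds .
\end{equation}
(As usual, this identity passes from smooth functions to $H^1_\loc\supset H^1_A$ because, for fixed $t$ and $\sigma$, both sides are continuous from $H^1_\loc$ to $L^2_\loc$.) Since $|A(x_s)-a|\le Lt/2$, the second term in the bracket contributes $O(t)$ in $L^2(X)$. The contribution of the first tends to $D_0u$, by \eqref{cont}, Minkowski's inequality and bounded convergence in $s$.

Next, \eqref{ftc} and the definition of $D_tu$ give, respectively,
$$
|D_tu|\le\int_0^1G(x_s)\,ds\quad\text{if }t\sqrt L\le2,\qquad
|D_tu|\le\frac{G(x_0)+G(x_1)}{2}\quad\text{if }t\sqrt L>2 .
$$
In both cases $|D_tu|$ is bounded by an average of translates of $G$. Jensen's inequality and integration over $X$ yield \eqref{jensen}.
\end{proof}

The second lemma goes in the opposite direction. The differences are capped at $1$ because Theorem~\ref{thm2} assumes nothing about thresholds $\delta\ge1$.

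\begin{lemma}[Membership criterion]\label{lemB}
Let $u\in L^2(\R^N)$ and $m_t:=\min\{|\Delta_tu|,1\}$. Suppose that there is $M<\infty$ such that
\begin{equation}\label{crit}
\liminf_{t\searrow0}\frac1{t^2}\int_Km_t^2\,d\mu\le M\quad\text{for every compact }K\subset X .
\end{equation}
Then $u\in H^1_A(\R^N)$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^N)$ and $1\le j\le N$. The substitution $(x,\sigma)\mapsto(x+t\sigma,-\sigma)$ preserves $\mu$ and the midpoint $x+t\sigma/2$, and $\int_X\sigma_ju\bar\varphi\,d\mu=0$. Hence
\begin{equation}\label{dual}
\int_X\sigma_j\,(D_tu)\,\bar\varphi\,d\mu=-\int_X\sigma_j\,u\,\overline{D_t\varphi}\,d\mu .
\end{equation}
By Lemma~\ref{lemA} applied to $\varphi$, and by \eqref{sphere}, the right side tends as $t\searrow0$ to
$$
-2Q_N\int_{\R^N}u\,\overline{(\partial_j\varphi-\iu A_j\varphi)}\,dx=2Q_N\langle\partial_ju-\iu A_ju,\bar\varphi\rangle,
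$$
where the bracket is the pairing of distributions. Let $K:=\supp\varphi\times\Sp$. Since $|\Delta_tu|\le m_t(1+|\Delta_tu|)$, the Cauchy--Schwarz inequality bounds the modulus of the left side of \eqref{dual} by
\begin{equation}\label{cs}
\Big(\frac1{t^2}\int_Km_t^2\,d\mu\Big)^{1/2}\Big(|\Sp|^{1/2}\|\varphi\|_{L^2(\R^N)}+\|\varphi\|_{L^\infty(\R^N)}\|\Delta_tu\|_{L^2(K)}\Big).
\end{equation}
The last norm tends to $0$ by \eqref{cont} with $s=1$. Therefore
$$
2Q_N\big|\langle\partial_ju-\iu A_ju,\bar\varphi\rangle\big|\le M^{1/2}|\Sp|^{1/2}\|\varphi\|_{L^2(\R^N)},
$$
and $\partial_ju-\iu A_ju\in L^2(\R^N)$ by the Riesz representation theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
In polar coordinates $y=x+t\sigma$,
$$
E_n(u)=\int_0^\infty\|D_tu\|^2\,\rho_n(t)t^{N-1}dt,
$$
and by \eqref{moll} the probability measures $\rho_n(t)t^{N-1}dt$ concentrate at $0$. Let $u\in H^1_A(\R^N)$. By Lemma~\ref{lemA} and \eqref{sphere}, $\|D_tu\|^2$ never exceeds $|\Sp|\int G^2dx$ and tends to $2Q_N\int|\nabla_Au|^2dx$ as $t\searrow0$. Since $G^2\le2(|\nabla_Au|^2+L|u|^2)$, the bound and the limit follow.

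Conversely, for any $u\in L^2(\R^N)$ the concentration gives $\liminf_{t\searrow0}\|D_tu\|^2\le\sup_nE_n(u)$. If the supremum is finite, Lemma~\ref{lemB} applies, because $m_t/t\le|D_tu|$.
\end{proof}

We turn to $1<p<\infty$, with $W^{1,p}_A(\R^N):=\{u\in L^p:\nabla_Au\in L^p\}$. Following \cite{NPSV}, we measure complex numbers and vectors by $|z|_p:=(|\Re z|^p+|\Im z|^p)^{1/p}$. This is a norm over $\R$, and $|z|/2\le|z|_p\le2|z|$. Treating real and imaginary parts separately, one finds
\begin{equation}\label{spherep}
\int_{\Sp}|\sigma\cdot z|_p^p\,d\sigma=p\,Q_{N,p}|z|_p^p,\qquad Q_{N,p}:=\frac1p\int_{\Sp}|\sigma_1|^p\,d\sigma .
\end{equation}
Set
$$
E_{n,p}(u):=\iint_{\R^{2N}}\frac{|\Psi_u(x,y)-\Psi_u(x,x)|_p^p}{|x-y|^p}\rho_n(|x-y|)\,dx\,dy .
$$

\begin{theorem}\label{thm1p}
Let $1<p<\infty$, let $A$ be Lipschitz, let $\{\rho_n\}$ satisfy \eqref{moll}, and let $u\in L^p(\R^N)$. Then $u\in W^{1,p}_A(\R^N)$ exactly when $\sup_nE_{n,p}(u)<\infty$. In that case
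$$
\lim_{n\to\infty}E_{n,p}(u)=p\,Q_{N,p}\int_{\R^N}|\nabla_Au|_p^p\,dx,\qquad
\sup_nE_{n,p}(u)\le C_{N,p}\int_{\R^N}\big(|\nabla_Au|_p^p+L^{p/2}|u|_p^p\big)dx .
$$
\end{theorem}

\begin{proof}
Formula \eqref{cont} and Lemma~\ref{lemA} hold in $L^p$ with the same proofs. We check that Lemma~\ref{lemB} holds too, with $t^{-p}\int_Km_t^p\,d\mu$ in \eqref{crit}. Let $q:=p/(p-1)$, so that $D_t\varphi\to D_0\varphi$ in $L^q(X)$. If $u\in L^p$ is bounded, then $\Delta_tu$ is uniformly bounded and tends to $0$ in measure, hence in $L^q(K)$. Using H\"older's inequality in \eqref{cs}, we obtain
\begin{equation}\label{dualp}
2Q_N\big|\langle\partial_ju-\iu A_ju,\bar\varphi\rangle\big|\le M^{1/p}|\Sp|^{1/q}\|\varphi\|_{L^q(\R^N)} .
\end{equation}
For general $u$, let $u_k$ be the composition of $u$ with the projection of $\C$ onto the disc $\{|z|\le k\}$, as in \cite{NPSV}. The projection is $1$-Lipschitz and commutes with rotations, so $|\Delta_tu_k|\le|\Delta_tu|$. Thus \eqref{dualp} holds for every $u_k$ with the same $M$. It then holds for $u$, since $u_k\to u$ in $L^p$, and so $\nabla_Au\in L^p$.

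As $E_{n,p}(u)=\int_0^\infty\big(\int_X|D_tu|_p^p\,d\mu\big)\rho_n(t)t^{N-1}dt$, the proof of Theorem~\ref{thm1} now applies, with \eqref{spherep} in place of \eqref{sphere}.
\end{proof}

\section{Proof of Theorem~\ref{thm2} and its extension to $L^p$}\label{s3}

Polar coordinates, followed by the substitution $t=\delta/\lambda$, give for every measurable $u$
\begin{equation}\label{Jpolar}
J_\delta(u)=\int_0^\infty\frac{\delta^2}{t^3}\,\mu\{|\Delta_tu|>\delta\}\,dt
=\int_0^\infty\lambda\,\mu\{|D_{\delta/\lambda}u|>\lambda\}\,d\lambda .
\end{equation}
We use the second expression for the direct statement and the first for the converse.

\begin{lemma}[Upper bound, limit and converse]\label{lemC}
Let $u\in L^2(\R^N)$.
\begin{enumerate}
\item[(i)] If $u\in H^1_A(\R^N)$, then \eqref{main2} holds.
\item[(ii)] If $\Lambda:=\sup_{0<\delta<1}J_\delta(u)$ is finite, then \eqref{crit} holds with $M=2\Lambda$.
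\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\Phi(s):=(2s-\lambda)_+$ is convex and nondecreasing, and it exceeds $\lambda$ for $s>\lambda$. By \eqref{jensen}, for all $t,\lambda>0$,
\begin{equation}\label{major}
\lambda\,\mu\{|D_tu|>\lambda\}\le H(\lambda):=|\Sp|\int_{\R^N}(2G-\lambda)_+\,dx .
\end{equation}
Since $\int_0^\infty H\,d\lambda=2|\Sp|\int G^2dx$, the upper bound follows from \eqref{Jpolar}.

For $0<\eta<\lambda$, Chebyshev's inequality gives, with $\triangle$ the symmetric difference,
\begin{equation}\label{cheb}
\mu\big(\{|D_tu|>\lambda\}\,\triangle\,\{|D_0u|>\lambda\}\big)\le\mu\{\lambda-\eta\le|D_0u|\le\lambda+\eta\}+\eta^{-2}\|D_tu-D_0u\|^2 .
\end{equation}
Let $t\searrow0$ and then $\eta\searrow0$. By Lemma~\ref{lemA}, the left side tends to $0$ whenever $\mu\{|D_0u|=\lambda\}=0$, that is, for all but countably many $\lambda$. Dominated convergence in \eqref{Jpolar}, with majorant $H$, yields
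$$
\lim_{\delta\searrow0}J_\delta(u)=\int_0^\infty\lambda\,\mu\{|D_0u|>\lambda\}\,d\lambda=\frac12\|D_0u\|^2=Q_N\int_{\R^N}|\nabla_Au|^2dx .
$$

(ii) Fix a compact set $K\subset X$ and put $F(t):=t^{-2}\int_Km_t^2\,d\mu$. For $0<\eps<1$, \eqref{Jpolar} and Tonelli's theorem give
\begin{equation}\label{log}
2\Lambda\log\frac1\eps\ \ge\ 2\int_\eps^1J_\delta(u)\,\frac{d\delta}\delta
=\int_0^\infty\!\!\int_X(m_t^2-\eps^2)_+\,d\mu\,\frac{dt}{t^3}
\ \ge\ \int_\eps^1F(t)\,\frac{dt}t-\frac{\mu(K)}2 .
\end{equation}
In the last step we restricted the integral to $(\eps,1)\times K$ and used $\int_\eps^1\eps^2t^{-3}dt\le1/2$. If $F\ge c$ on some interval $(0,r)$ with $r<1$, then the last integral in \eqref{log} is at least $c\log(r/\eps)$ for $\eps<r$. Letting $\eps\searrow0$ forces $c\le2\Lambda$. Hence $\liminf_{t\searrow0}F(t)\le2\Lambda$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
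If $u\in H^1_A(\R^N)$, apply Lemma~\ref{lemC}(i). If $u\in L^2(\R^N)$ and $\sup_{0<\delta<1}J_\delta(u)<\infty$, then $u\in H^1_A(\R^N)$ by Lemma~\ref{lemC}(ii) and Lemma~\ref{lemB}.
\end{proof}

For $1<p<\infty$ the corresponding functional is
$$
J_{\delta,p}(u):=\iint_{\{|\Psi_u(x,y)-\Psi_u(x,x)|_p>\delta\}}\frac{\delta^p}{|x-y|^{N+p}}\,dx\,dy .
$$

\begin{theorem}\label{thm2p}
Let $1<p<\infty$, let $A$ be Lipschitz, and let $u\in L^p(\R^N)$. Then $u\in W^{1,p}_A(\R^N)$ exactly when $\sup_{0<\delta<1}J_{\delta,p}(u)<\infty$. In that case
$$
\lim_{\delta\searrow0}J_{\delta,p}(u)=Q_{N,p}\int_{\R^N}|\nabla_Au|_p^p\,dx,\qquad
\sup_{\delta>0}J_{\delta,p}(u)\le C_{N,p}\int_{\R^N}\big(|\nabla_Au|_p^p+L^{p/2}|u|_p^p\big)dx .
$$
\end{theorem}

\begin{proof}
As in \eqref{Jpolar}, $J_{\delta,p}(u)=\int_0^\infty\lambda^{p-1}\mu\{|D_{\delta/\lambda}u|_p>\lambda\}\,d\lambda$. Let $u\in W^{1,p}_A(\R^N)$. By \eqref{jensen} with $\Phi(s)=(4s-\lambda)_+$, the integrand is at most
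$$
H_p(\lambda):=|\Sp|\,\lambda^{p-2}\int_{\R^N}(4G-\lambda)_+\,dx,
\qquad\text{and}\qquad
\int_0^\infty H_p\,d\lambda=\frac{4^p|\Sp|}{p(p-1)}\int_{\R^N}G^p\,dx .
$$
This gives the bound. The $L^p$ form of \eqref{cheb} and dominated convergence give the limit $\frac1p\int_X|D_0u|_p^p\,d\mu$, which is evaluated by \eqref{spherep}.

Conversely, let $\Lambda:=\sup_{0<\delta<1}J_{\delta,p}(u)<\infty$. Since $\min\{|\Delta_tu|_p,1\}\ge m_t/2$, the computation \eqref{log} becomes
$$
p\Lambda\log\frac1\eps\ge2^{-p}\int_\eps^1\Big(\frac1{t^p}\int_Km_t^p\,d\mu\Big)\frac{dt}t-\frac{\mu(K)}p .
$$
So the $L^p$ form of Lemma~\ref{lemB}, established in the proof of Theorem~\ref{thm1p}, applies with $M=2^pp\Lambda$.
\end{proof}

\section{Convergence of the densities in $L^1$}\label{s4}

Let $E_n(u,x)$ and $J_\delta(u,x)$ be defined like $E_n(u)$ and $J_\delta(u)$, with the integration carried out in $y$ only. Their convergence in $L^1$ was shown in \cite[Section 4]{NPSV}, for $E_n$ under the additional hypothesis $\sup_n\sup_{t>1}t^{-2}\rho_n(t)<\infty$. The arguments above give it without that hypothesis. We do not revisit the almost everywhere convergence, which is a separate result of \cite{NPSV}.

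\begin{proposition}
Let $A$ be Lipschitz, let $\{\rho_n\}$ satisfy \eqref{moll}, and let $u\in H^1_A(\R^N)$. Then, in $L^1(\R^N)$,
$$
\lim_{n\to\infty}E_n(u,\cdot)=2Q_N|\nabla_Au|^2,\qquad\lim_{\delta\searrow0}J_\delta(u,\cdot)=Q_N|\nabla_Au|^2 .
$$
\end{proposition}

\begin{proof}
By polar coordinates and \eqref{sphere}, the two $L^1$ distances are at most
$$
\int_0^\infty\big\||D_tu|^2-|D_0u|^2\big\|_{L^1(X)}\,\rho_n(t)t^{N-1}dt
\quad\text{and}\quad
\int_0^\infty\lambda\,\mu\big(\{|D_{\delta/\lambda}u|>\lambda\}\,\triangle\,\{|D_0u|>\lambda\}\big)\,d\lambda .
$$
By Lemma~\ref{lemA}, the norm in the first integral is bounded in $t$ and vanishes as $t\searrow0$, so that integral tends to $0$. The second integrand tends to $0$ for a.e.\ $\lambda$ by \eqref{cheb}. By \eqref{major} it is dominated by the integrable function $H(\lambda)+\lambda\,\mu\{|D_0u|>\lambda\}$, so the second integral tends to $0$ as well.
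\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} J. Avron, I. Herbst, B. Simon, \emph{Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. \textbf{45} (1978), 847--883.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{BN} J. Bourgain, H.-M. Nguyen, \emph{A new characterization of Sobolev spaces}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 75--80.

\bibitem{Br} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{BrN} H. Brezis, H.-M. Nguyen, \emph{Non-local, non-convex functionals converging to Sobolev norms}, Nonlinear Anal. \textbf{191} (2020), 111626.

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen, P.-L. Yung, \emph{Families of functionals representing Sobolev norms}, Anal. PDE \textbf{17} (2024), 943--979.

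\bibitem{DYYZ} F. Dai, D. Yang, W. Yuan, Y. Zhao, \emph{Sharp truncated difference estimates for nonlocal nonconvex functionals defined by superlevel sets}, arXiv:2610.04259.

\bibitem{DM} O. Dom\'inguez, M. Milman, \emph{New Brezis--Van Schaftingen--Yung--Sobolev type inequalities connected with maximal inequalities and one parameter families of operators}, arXiv:2010.15873.

\bibitem{Fr} R. L. Frank, \emph{Another characterization of $\dot W^{1,p}(\R^d)$}, arXiv:2610.03426.

\bibitem{GP} M. Gobbino, N. Picenni, \emph{Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms}, arXiv:2311.05560.

\bibitem{Ich} T. Ichinose, \emph{Magnetic relativistic Schr\"odinger operators and imaginary-time path integrals}, in: Mathematical Physics, Spectral Theory and Stochastic Analysis, Oper. Theory Adv. Appl. \textbf{232}, Birkh\"auser, Basel, 2013, 247--297.

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

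\bibitem{Ng} H.-M. Nguyen, \emph{Some new characterizations of Sobolev spaces}, J. Funct. Anal. \textbf{237} (2006), 689--720.

\bibitem{NPSV} H.-M. Nguyen, A. Pinamonti, M. Squassina, E. Vecchi, \emph{New characterizations of magnetic Sobolev spaces}, Adv. Nonlinear Anal. \textbf{7} (2018), 227--245; arXiv:1703.09801.

\bibitem{NPSV2} H.-M. Nguyen, A. Pinamonti, M. Squassina, E. Vecchi, \emph{Some characterizations of magnetic Sobolev spaces}, Complex Var. Elliptic Equ. \textbf{65} (2020), 1104--1114.

\bibitem{NS} H.-M. Nguyen, M. Squassina, \emph{On anisotropic Sobolev spaces}, arXiv:1710.00917.

\bibitem{Pi} N. Picenni, \emph{Lower bounds and Poincar\'e inequality for the Brezis-Seeger-Van Schaftingen-Yung functionals}, arXiv:2610.05929.

\bibitem{PSV} A. Pinamonti, M. Squassina, E. Vecchi, \emph{Magnetic BV functions and the Bourgain-Brezis-Mironescu formula}, arXiv:1609.09714.

\bibitem{SV} M. Squassina, B. Volzone, \emph{Bourgain-Brezis-Mironescu formula for magnetic operators}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 825--831.

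\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
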